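\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A universal diffusion approximation\\
for the periodic $M_t/M_t/K_t+M_t$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic steady state of a Markovian many-server queue with
periodic rates and staffing. For every stable queue, with or without
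abandonment, the unscaled number of customers is within a bounded
Wasserstein distance of a periodic diffusion. The bound depends only on
the integral of the service and abandonment rates over a period. Its
order is exact, and it cannot be replaced by an absolute constant. We
deduce a necessary and sufficient condition for convergence under the
diffusion scaling, a rate of convergence, and an error bound for the
stationary Erlang-A queue that is uniform in the abandonment rate.
\end{abstract}

\section{Introduction}

Many-server queues with abandonment serve as models of call centres and
hospital wards, where demand and staffing follow daily and weekly cycles.
Fluid and diffusion limits on bounded time intervals for Markovian queues
with time-varying parameters go back to Mandelbaum, Massey, and Reiman
\cite{MMR}. Less is known about the periodic steady state. Zeifman et al.\
\cite{Zei} study its existence for a fixed system, and Liu and Whitt
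\cite{LW} treat fluid models. The closest work to ours is that of Puhalskii
\cite{Puh}. For the $M_t/M_t/K_t+M_t$ queue with $T$-periodic parameters,
he proves that the periodic steady state converges under the diffusion
scaling if the limiting service rate $\mu_t$ and abandonment rate
$\theta_t$ satisfy $\int_0^T(\mu_t\wedge\theta_t)\,dt>0$. That theorem has
no rate of convergence and leaves out, among others, all queues without
abandonment. Error bounds are available when the parameters are constant.
Gurvich, Huang, and Mandelbaum \cite{GHM} and Braverman, Dai, and Feng
\cite{BDF} obtain bounds that are universal, in the sense that they hold
for all loads. The constant in \cite{BDF} grows with $\theta/\mu$, a
dependence which its authors report that they could not remove. Dai and Shi
\cite{DS} apply Stein's method to the midnight census of a periodic
hospital model with geometric lengths of stay.

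This paper gives a universal bound in the periodic case. Let $\Lambda\ge1$
be the mean number of arrivals in a period, and let
$\int_0^T(\mu_t\vee\theta_t)\,dt\le M$. The main result says that, whenever
the queue has a periodic steady state $\breve Q$, a diffusion $\breve Y$
with piecewise linear drift and deterministic diffusion coefficient
satisfies
\[
 \frac14-\frac{C(M)}{\sqrt\Lambda}\le\cW(\breve Q_t,\breve Y_t)\le C(M)
 \qquad\text{for all }t,
\]
where $\cW$ is the Wasserstein distance. Neither process is scaled. Nothing
is assumed about the load, the distance from instability, the smoothness of
the parameters, or lower bounds on the rates. An example shows that the
dependence on $M$ is unavoidable. As applications, we replace the
hypothesis of \cite{Puh} by a necessary and sufficient one and supply a
rate of convergence, find an explicit approximation for fluctuations of
larger order than $\sqrt\Lambda$, and remove the dependence on $\theta/\mu$
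from the Wasserstein bound of \cite{BDF}.

The explicit formulas on which the time-homogeneous proofs rest are not
available here. We compare distribution functions instead, by means of a
chain that is dual to the queue in the sense of Siegmund \cite{Sie}.
Working with the semigroup of the queue, rather than that of the diffusion,
is in the spirit of Braverman \cite{Bra}. Passing to the dual is a form of
the intertwining studied by Chafa\"\i\ and Joulin \cite{CJ} and used for
Stein factors by Cloez and Delplancke \cite{CD}. The proof then rests on a
bound for the Green function of the dual chain and on matching weighted
bounds for the derivatives of the density of the diffusion. Neither uses a
spectral gap, which is why the constant survives near the boundary of
stability.

Section~\ref{sec:main} contains the universal bound
(Theorem~\ref{th:main}), the example (Proposition~\ref{pr:ex}), and the
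explicit approximation (Theorem~\ref{th:avg}). Section~\ref{sec:lim} treats
the diffusion scaling (Theorem~\ref{th:lim}), and Section~\ref{sec:stat}
treats constant parameters (Theorem~\ref{th:erl}). The estimates for the
diffusion are proved in the appendix, which does not depend on the results
of the other sections.

\paragraph{Notation and conventions.}
We write $x^\pm=\max(\pm x,0)$. A process is periodic if its law is
invariant under the time shift by $T$. The Wasserstein distance $\cW(X,Y)$
is the supremum of $|\E h(X)-\E h(Y)|$ over $1$-Lipschitz $h$. It equals
the $L^1$ distance between the distribution functions, and $\cK(X,Y)$
denotes their uniform distance. Primes denote distributional derivatives in
the space variable. For $\omega\ge0$, we put $\|f\|_\omega=\int\omega|f|$,
where $|f|$ is the total variation measure if $f$ is a measure. The norm is
infinite if $f$ is not a measure, and $0\cdot\infty=0$. Throughout, $W$ is
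a standard Wiener process. Unless stated otherwise, $c$ and $C$ are
positive constants that depend only on $M$ and may change from line to
line.

\section{Approximation of the periodic queue lengths}\label{sec:main}

Let $\lambda_t$, $\mu_t$, $\theta_t$, and $K_t$ be nonnegative measurable
$T$-periodic functions on $\R$, the first three being locally integrable.
They are the arrival, service, and abandonment rates and the number of
servers. The number of customers $Q_t$ is a birth-and-death process on
$\Z_+$ with birth rate $\lambda_t$ and death rate $d_t(Q_t)$, where
\[
 d_t(y)=\mu_t\,(y\wedge K_t)+\theta_t\,(y-K_t)^+,\qquad y\in\R .
\]
Put $\rho_t=\mu_t\vee\theta_t$ and $\Lambda=\int_0^T\lambda_t\,dt$, and let
$M\ge\int_0^T\rho_t\,dt$. We assume that $\Lambda\ge1$. If $\Lambda>0$,
this can be arranged by replacing $T$ with a multiple. The queue is called
\emph{stable} if $\int_0^Td_t(\infty)\,dt>\Lambda$, that is, if
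\[
 \int_0^T\theta_t\,dt>0\qquad\text{or}\qquad\int_0^T\mu_tK_t\,dt>\Lambda .
\]

\begin{lemma}\label{le:stab}
The process $Q$ has a periodic version $\breve Q$ if and only if the queue
is stable. In that case the law of $\breve Q$ is unique, and the equation
$\dot q_t=\lambda_t-d_t(q_t)$ has a periodic solution $q\ge0$.
\end{lemma}

\begin{proof}
We have $\E_xQ_T-x=\Lambda-\int_0^T\E_xd_t(Q_t)\,dt$. For $t\le T$, $Q_t$
dominates a binomial variable with parameters $x$ and $e^{-M}$. For a
stable queue, Fatou's lemma therefore gives
$\limsup_{x\to\infty}(\E_xQ_T-x)<0$, and Foster's criterion yields an
invariant law for the chain $(Q_{kT})$. It is unique because the chain can
move from $x$ to any $y\ge x$ in one step. Likewise, the period map of the
differential equation moves large points down. It is continuous and
preserves $[0,\infty)$, so it has a fixed point there. If the queue is not
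stable, then $Q_{kT}-Q_0$ dominates a nondegenerate random walk with
nonnegative mean and finite variance. Hence
$\liminf_k\Pp(Q_{kT}>y)\ge1/2$ for all $y$, and there is no invariant law.
\end{proof}

For the rest of the section the queue is stable and $q$ is fixed. Periodic
solutions are ordered and all satisfy $\int_0^Td_t(q_t)\,dt=\Lambda$, so
$d_t(q_t)$ is a.e.\ the same for all of them. The approximating diffusion
is
\begin{equation}\label{eq:Y}
 dY_t=\bigl(\lambda_t-d_t(Y_t)\bigr)\,dt+\sqrt{\lambda_t+d_t(q_t)}\,dW_t .
\end{equation}
Let $\epsilon=(2\Lambda)^{-1/2}\le1$ and
\[
 a_t(x)=\epsilon\bigl(d_t(q_t+x/\epsilon)-d_t(q_t)\bigr),\qquad
 \sigma_t^2=\epsilon^2\bigl(\lambda_t+d_t(q_t)\bigr),\qquad
 A(x)=\int_0^Ta_t(x)\,dt .
\]
Then $Z=\epsilon(Y-q)$ solves
\begin{equation}\label{eq:Z}
 dZ_t=-a_t(Z_t)\,dt+\sigma_t\,dW_t ,
\end{equation}
and the coefficients have the following properties.
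\begin{itemize}
\item[(P)] They are periodic and measurable in $t$. The function $a_t$ is
continuous and nondecreasing, vanishes at $0$, and is affine on each of two
complementary half-lines, with slopes at most $\rho_t$. Moreover,
$\int_0^T\rho_t\,dt\le M$, $\int_0^T\sigma_t^2\,dt=1$, and
$A(-\infty)<0<A(\infty)$.
\end{itemize}
By Lemma~\ref{le:smooth} in the appendix, \eqref{eq:Z} has a periodic
solution $\breve Z$, unique in law. We put $\breve Y=q+\breve Z/\epsilon$
and denote the density of $\breve Z_t$ by $p_t$.

Two lengths govern the estimates:
\begin{align*}
 \ell&=\inf\{l\ge1:\ l\min(A(l),-A(-l))\ge1\},\\
 r(x)&=\inf\{l\ge1:\ l\max(A(x+l),-A(x-l))\ge1\}.
\end{align*}
The first measures the spread of $\breve Z_t$. The second is the scale on
which the drift is felt from the point $x$. Let $w(x)=\ell+|x|$ and
$B(x)=1+|A(x)|$. Since $A$ is nondecreasing and $A(0)=0$, the definitions
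show that $r$ and $w$ are $1$-Lipschitz, that $B$ is $M$-Lipschitz, and that
\begin{equation}\label{eq:r}
 1\le r\le\ell\le w,\qquad r|A|\le B .
\end{equation}

The dual chain has the generator
\[
 L_sf(j)=\bigl(\lambda_s+d_s(j)^-\bigr)\bigl(f(j-1)-f(j)\bigr)
 +d_s(j+1)^+\bigl(f(j+1)-f(j)\bigr),\qquad j\in\Z .
\]
Given $t$, let $(V_u,\,u\ge0)$ be the chain with generator $L_{t-u}$ at time
$u$. Its rates grow at most linearly, so it does not explode. For $s\le t$,
let $P_{t,s}(z,j)=\Pp(V_{t-s}=j\mid V_0=z)$.

\begin{lemma}\label{le:green}
Let $s\le t$, $j\in\Z$, and $x=\epsilon(j-q_s)$. Then
$P_{t,s}(z,j)\le(\int_s^t\lambda_u\,du)^{-1/2}$ for all $z$, and
\[
 \sum_{k\ge1}P_{t,s-kT}(z,j)\le C\epsilon\,r(x)B(x)^2,\qquad
 \sum_{k\ge0}\sum_{z\in\Z}P_{t,s-kT}(z,j)\le C\,w(x)r(x)B(x)^3 .
\]
\end{lemma}

\begin{proof}
Put $U_u=\epsilon(V_u-q_{t-u})$. Coefficients without a subscript are
evaluated at time $t-u$.

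\emph{Step 1: one-point bounds.} Let $V$ step down at the points of a
Poisson process $\Pi$ of rate $\lambda$. Generate its other steps by
thinning two independent planar Poisson processes at the levels $d(V)^-$
and $d(V+1)^+$. Since $d$ is nondecreasing, the distance between two copies
so constructed never decreases. Hence
\begin{equation}\label{eq:col}
 \sum_zP_{t,s}(z,j)\le1 .
\end{equation}
For the same reason, an extra point of $\Pi$ lowers all later values of $V$
by at least one. Let $F=\ind{V_{t-s}\ge j}$, and let $F^u$ be its value
after a point is added at time $u$. Mecke's formula
\cite[Theorem 4.1]{LP} gives
\[
 \operatorname{Cov}(F,\Pi_{t-s})=\int_0^{t-s}\lambda_{t-u}\,\E(F^u-F)\,du
 \le-P_{t,s}(z,j)\int_s^t\lambda_u\,du .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mecke}
 P_{t,s}(z,j)\le\Bigl(\operatorname{Var}F\Big/\int_s^t\lambda_u\,du\Bigr)^{1/2}.
\end{equation}
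This proves the first assertion. It also shows that, for any interval $I$
of length $h\ge1$,
\begin{equation}\label{eq:anti}
 \Pp(U_u\in I)\le2h/\sqrt k\qquad\text{if }u\ge kT,\ k\ge1 .
\end{equation}

\emph{Step 2: exponential bounds.} The drift of $U$ equals
$\epsilon(d(V+1)^+-d(V)^--d(q))$, so it lies between $a(U)$ and
$a(U+\epsilon)$. Let $y\in\R$, $\hat y=q+y/\epsilon$, and $0<\eta\le1$.
While $U\ge y+1$, the upward rate of $V$ is at least $d(\hat y)^+$ and its
downward rate is at most $\lambda+d(\hat y)^-$. Also,
$\epsilon^2(\lambda+|d(\hat y)|)\le\sigma^2+|a(y)|$. Since
$e^v\le1+v+v^2$ for $|v|\le1$, the process
\[
 \exp\Bigl(-\eta U_u+\int_0^u\bigl(\eta a(y)-\eta^2(\sigma^2+|a(y)|)\bigr)\Bigr),
\]
stopped when $U$ falls below $y+1$, is a supermartingale. The mirror
statement holds while $U\le y-1$, and so do the mirror images of its
consequences below.

Suppose that $A(y)\ge1/R$, where $R\ge1$, and take $\eta=1/(2R)$. Then
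$a(y)\ge0$ at all times. The integral in the exponent is nonnegative over a
period and is at least $-1/4$ over any interval. Therefore
\begin{equation}\label{eq:noreturn}
 \Pp(U\text{ ever falls below }y+1)\le2e^{-h/(2R)}
 \qquad\text{if }U_0\ge y+1+h .
\end{equation}
Next take $\eta=1$ and $y=x$, and start the chain from $i$ at time $s$. Put
$x_i=\epsilon(i-q_s)$. If $x_i>x+2$, the probability that $V_T<j$ is at
most $\exp(2B(x)-|x_i-x|)$. If $x_i<x-2$, the same bound holds for
$V_T\ge j$. By \eqref{eq:mecke}, in all cases
\begin{equation}\label{eq:onestep}
 P_{s,s-T}(i,j)\le2\epsilon\min\bigl(1,e^{B(x)-|x_i-x|/2}\bigr).
\end{equation}

\emph{Step 3: escape.} In this step $x\in\R$ is arbitrary, $I=[x-1,x+1]$,
and $r=r(x)$. We claim that if $U_0\in I$, then, with probability at least
$1/10$, $U$ does not visit $I$ after time $Cr^2T$. By symmetry, assume that
$A(x+r)\ge1/r$. By \eqref{eq:noreturn}, once $U\ge x+10r$, it never returns
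to $I$ with probability at least $1/2$. Let $N=\lceil(240r)^2\rceil$ and
$R=N/r$, so that $11r\le R\le Cr$.

If $A(x-R)\le-1/R$, the same is true once $U\le x-10R$. By \eqref{eq:anti},
$|U-x|>10R$ at time $\lceil(240R)^2\rceil T$ with probability at least
$5/6$, and the claim follows.

If $A(x-R)>-1/R$, let $\vartheta$ be the minimum of $NT$ and the exit time
from $(x-10r,x+10r)$. Before $\vartheta$, the drift is at least $a(x-R)$,
whose sign does not depend on time. Hence
$\E U_\vartheta\ge x-1-N/R\ge x-2r$. As $U_\vartheta\le x+11r$, the
probability of an exit to the left is at most $13/21$. By \eqref{eq:anti},
the probability of no exit is at most $1/6$. So an exit to the right has
probability at least $1/5$, and the claim follows again.

\emph{Step 4: summation.} Let $g$ be the supremum of the expected number of
times $u\in u_0+T\Z$, up to a given finite horizon, at which $U_u\in I$.
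The supremum is taken over $t$, $u_0$, and starting points in $I$. By
Step~3, \eqref{eq:anti}, and the strong Markov property,
$g\le1+\sum_{k\le Cr^2}4k^{-1/2}+9g/10$. Thus $g\le Cr(x)$ for every
horizon. For a general starting point $z$, the expected number of visits is
at most $Cr(x)\,\Pp_z(U\text{ hits }I)$. By \eqref{eq:noreturn} with
$y=|x|+\ell$ and $R=\ell$, and its mirror image,
$\sum_z\Pp_z(U\text{ hits }I)\le Cw(x)/\epsilon$.

Now return to $x=\epsilon(j-q_s)$. By periodicity,
\[
 \sum_{k\ge1}P_{t,s-kT}(z,j)
 =\sum_i\Bigl(\sum_{k\ge0}P_{t,s-kT}(z,i)\Bigr)P_{s,s-T}(i,j).
\]
Group the indices $i$ according to the interval $[x+h-1,x+h+1)$, $h\in2\Z$,
that contains $x_i$. Apply \eqref{eq:onestep} and the bounds just obtained,
noting that $r(x+h)\le(1+|h|)r(x)$ and $w(x+h)\le(1+|h|)w(x)$. This gives
the two remaining assertions, the term $k=0$ of the last one being covered
by \eqref{eq:col}.
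\end{proof}

The next lemma compares the queue with a general diffusion, as will be
needed in Section~\ref{sec:lim}.

\begin{lemma}\label{le:comp}
Let $Y$ be a periodic solution of
$dY_t=b_t(Y_t)\,dt+\sqrt{\lambda_t^\circ+d_t^\circ}\,dW_t$. Here the
coefficients are periodic in $t$, and $\lambda_t^\circ\ge0$,
$d_t^\circ\ge0$, and $\sup_y|b_t(y)|/(1+|y|)$ are locally integrable.
Suppose that $Y_t$ has a density $f_t$ of bounded variation. With
$I_j=[j-1,j+2]$, put
\begin{align*}
 D_t(j)&=\Pp(\breve Q_t\le j)-\int_j^{j+1}\Pp(Y_t\le y)\,dy,\\
 \cE_t(j)&=\int_{I_j}\Bigl((\lambda_t^\circ+d_t^\circ)|f_t''|
 +\bigl(|\lambda_t-\lambda_t^\circ|+\max_{I_j}|d_t-d_t^\circ|\bigr)|f_t'|
 +\bigl(d_t'+|b_t-\lambda_t+d_t|\bigr)f_t\Bigr).
\end{align*}
If $\int_0^T\sum_j\cE_t(j)\,dt<\infty$, then
\[
 \cW(\breve Q_t,Y_t)\le1+\sum_z|D_t(z)|,\qquad
 |D_t(z)|\le C\int_{-\infty}^t\sum_jP_{t,s}(z,j)\,\cE_s(j)\,ds .
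\]
\end{lemma}

\begin{proof}
The function $F_t(j)=\int_j^{j+1}\Pp(Y_t\le y)\,dy$ is the distribution
function of $\lceil Y_t-\zeta\rceil$, where $\zeta$ is uniform on $[0,1]$
and independent of $Y_t$. This gives the first inequality.

The forward equations show that $\Pp(\breve Q_t\le j)$ is annihilated by
$\partial_t-L_t$ on all of $\Z$. Hence $\dot D=LD+S$, where $S=LF-\dot F$.
We drop the subscript $t$. Let $\bar f=\int_j^{j+1}f$ and
$\Delta=f(j+1)-f(j)$. It\^o's formula, applied to smooth approximations of
a ramp function, gives
$\dot F(j)=-\int_j^{j+1}bf+(\lambda^\circ+d^\circ)\Delta/2$. For $i=0,1$,
define
\[
 \Delta_i=F(j+i)-F(j+i-1)-\bar f=\int(1-|y-j-i|)^+f(y)\,dy-\bar f .
\]
Then
\begin{align*}
 S(j)={}&\int_j^{j+1}\bigl(b-\lambda+d(j+1)^+-d(j)^-\bigr)f\\
 &-\bigl(\lambda-\lambda^\circ+d(j)^-\bigr)\Delta_0
  +\bigl(d(j+1)^+-d^\circ\bigr)\Delta_1
  -\lambda^\circ(\Delta_0+\Delta/2)+d^\circ(\Delta_1-\Delta/2).
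\end{align*}
We have $|\Delta_i|\le\int_{I_j}|f'|$. The quantities $\Delta_0+\Delta/2$
and $\Delta_1-\Delta/2$ vanish for affine $f$, so they are bounded by
$C\int_{I_j}|f''|$. As $d^\circ\ge0$, both $d(j)^-$ and
$|d(j+1)^+-d^\circ|$ are at most $\max_{I_j}|d-d^\circ|$. Finally,
$d(j+1)^+-d(j)^-$ lies in $[d(j),d(j+1)]$, and
\[
 \bigl(d(j+1)-d(j)\bigr)\bar f
 \le\int_j^{j+1}d'f+2\max_{I_j}|d-d^\circ|\int_{I_j}|f'| .
\]
Thus $|S(j)|\le C\cE(j)$. Since $D$ is bounded and periodic, Dynkin's
formula for the dual chain gives
\[
 D_t(z)=\sum_jP_{t,t-kT}(z,j)D_t(j)+\int_{t-kT}^t\sum_jP_{t,s}(z,j)S_s(j)\,ds .
\]
The first term tends to zero as $k\to\infty$, because $D_t(j)\to0$ as
$|j|\to\infty$ and $P_{t,t-kT}(z,j)\le(k\Lambda)^{-1/2}$.
\end{proof}

\begin{theorem}\label{th:main}
For every stable queue with $\Lambda\ge1$ and every $t$,
\begin{equation}\label{eq:main}
 \frac14-\frac C{\sqrt\Lambda}\le\cW(\breve Q_t,\breve Y_t)\le C ,
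\end{equation}
where $C$ depends only on $M$. If, in addition,
$\Lambda\rho_s+d_s(q_s)\le L\lambda_s$ for all $s$, then
$\cK(\breve Q_t,\breve Y_t)\le C_L/\sqrt\Lambda$, where $C_L$ depends only
on $L$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:comp} to $\breve Y$, with $\lambda_t^\circ=\lambda_t$,
$d_t^\circ=d_t(q_t)$, and $b_t=\lambda_t-d_t$. Change to the variable
$x=\epsilon(y-q_s)$. The powers of $\epsilon$ cancel, and the intervals
$I_j$ acquire length at most $3$. Let $\Omega=wrB^3$, and let $a_s^*$ be
the local majorant of $|a_s|$ from \eqref{eq:star}. For $\omega=1$ or
$\omega=\Omega$, we get
\begin{equation}\label{eq:err}
 \sum_j\omega\bigl(\epsilon(j-q_s)\bigr)\cE_s(j)
 \le C\bigl(\sigma_s^2\|p_s''\|_\omega+\|p_s'\|_{\omega a_s^*}
 +\|a_s'p_s\|_\omega\bigr).
\end{equation}
By \eqref{eq:key}, the integral of the right side over a period is at most
$C$. The errors $\cE_s$ are periodic, so the last bound of
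Lemma~\ref{le:green} yields
\[
 \sum_z|D_t(z)|\le C\int_{t-T}^t\sum_j
 \Omega\bigl(\epsilon(j-q_s)\bigr)\cE_s(j)\,ds\le C .
\]
This is the upper bound in \eqref{eq:main}.

For the lower bound, $\cW(\breve Q_t,\breve Y_t)\ge
\E\operatorname{dist}(\breve Y_t,\Z)$. The function
$\operatorname{dist}(y,\Z)-1/4$ has a bounded primitive, and the density of
$\breve Y_t$ has total variation $\epsilon\|p_t'\|_1\le C\epsilon$ by
\eqref{eq:s2}. It remains to integrate by parts.

Under the additional hypothesis, we may take $M=L$, and we have
$\rho_s\le2L\sigma_s^2\le C\lambda_s/\Lambda$. Lemmas~\ref{le:mom}
and~\ref{le:reg} then give $\|p_s''\|_1\le C$ and
$\|p_s'\|_{a_s^*}\le C\rho_s\|p_s'\|_w\le C\rho_s$. By \eqref{eq:err},
$\sum_j\cE_s(j)\le C\lambda_s/\Lambda$. The first two bounds of
Lemma~\ref{le:green} give
\[
 |D_t(z)|\le C\int_{t-T}^t\Bigl(\int_s^t\lambda_u\,du\Bigr)^{-1/2}
 \frac{\lambda_s}\Lambda\,ds+C\epsilon\le\frac C{\sqrt\Lambda}.
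\]
As the density of $\breve Y_t$ is at most $C\epsilon$, the Kolmogorov bound
follows.
\end{proof}

\begin{remark}
No attempt is made to compute the constants. We do not claim the Kolmogorov
bound without its additional hypothesis.
\end{remark}

For the stationary queue without abandonment, \cite{BDF} obtains an
absolute constant. One might hope for the same in \eqref{eq:main}, but this
is false.

\begin{proposition}\label{pr:ex}
The supremum of $|\E\breve Q_t-\E\breve Y_t|$, and hence that of
$\cW(\breve Q_t,\breve Y_t)$, over all stable queues with $\Lambda\ge1$ and
all $t$ is infinite.
\end{proposition}

\begin{proof}
Fix positive integers $z$ and $J$ and positive perfect squares
$n_1,\dots,n_J$. Put $k_i=n_1+\dots+n_i+z\sqrt{n_i}$. The period consists
of $2J+1$ phases of unit length, and parameters not mentioned are zero. In
phase $2i-1$, where $i\le J$, let $\lambda=n_i$. In phase $2i$, let $K=k_i$
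and $\theta=\Theta$. In the last phase, let $\mu=\theta=\Theta$.

Let $\Theta\to\infty$. Then $q_0\to0$, so eventually $q<k_i$ in phase $2i$,
and \eqref{eq:Y} has no noise in that phase. The last phase multiplies
$\E\breve Q$ by $e^{-\Theta}$. It multiplies $\breve Y$ by $e^{-\Theta}$
and adds a centred normal variable of variance at most
$q_{2J}e^{-\Theta}$. Hence $\E\breve Q_0\to0$ and $\E|\breve Y_0|\to0$.
Consequently, $\E\breve Q_{2J}\to\E\hat Q_J$ and
$\E\breve Y_{2J}\to\E\hat Y_J$, where $\hat Q_0=\hat Y_0=0$ and
\[
 \hat Q_i=(\hat Q_{i-1}+\Pi_i)\wedge k_i,\qquad
 \hat Y_i=(\hat Y_{i-1}+G_i)\wedge k_i .
\]
Here the $\Pi_i$ are independent Poisson variables and the $G_i$ are
independent normal variables, both with mean and variance $n_i$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and
density. For a Poisson variable $\Pi$ with mean $n$ and an integer
$k=n+z\sqrt n$, the lattice Edgeworth expansions
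\cite[Chapters VI and VII]{Pet} read
\begin{align*}
 \Pp(\Pi>k)&=1-\Phi(z)+\frac{(z^2-4)\varphi(z)}{6\sqrt n}+o(n^{-1/2}),\\
 \sqrt n\,\Pp(\Pi=k)&=\varphi(z)+\frac{(z^3-3z)\varphi(z)}{6\sqrt n}+o(n^{-1/2}).
\end{align*}
Since $\E(\Pi-k)^+=(n-k)\Pp(\Pi>k)+n\Pp(\Pi=k)$, this expectation exceeds
its normal counterpart by $z\varphi(z)/6+o(1)$. Adding a fixed independent
integrable variable $\zeta$ inside the positive part changes either
expectation by $(1-\Phi(z))\E\zeta+o(1)$, by the central limit theorem and
dominated convergence. Therefore $m_i=\E\hat Y_i-\E\hat Q_i$ satisfies
\[
 m_i=\Phi(z)m_{i-1}+z\varphi(z)/6+o(1)
\]
as $n_i\to\infty$ with $n_1,\dots,n_{i-1}$ fixed. Taking $J$ large and then
$n_1,n_2,\dots$ successively large, we bring $m_J$ arbitrarily close to
$z\varphi(z)/(6(1-\Phi(z)))$, which exceeds $z^2/6$. As $z$ is arbitrary,
the proof is complete.
\end{proof}

When $\ell$ is large, the fluctuations are of larger order than
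$\sqrt\Lambda$ and the time dependence averages out. Let $Z^*$ have a
density $\pi(x)$ proportional to $\exp(-2\int_0^xA)$.

\begin{theorem}\label{th:avg}
For every stable queue with $\Lambda\ge1$ and every $t$,
\[
 \cW\bigl(\breve Q_t,\ q_t+\sqrt{2\Lambda}\,Z^*\bigr)\le C\sqrt\Lambda,
 \qquad \E|\breve Q_t-q_t|\le C\ell\sqrt\Lambda .
\]
\end{theorem}

\begin{proof}
For $|x|\ge\ell$ we have $\pi(x)\le\ell^{-1}e^{-2(|x|-\ell)/\ell}$, so
$\E|Z^*|\le C\ell$. By Theorem~\ref{th:main}, it suffices to show that
$\cW(\breve Z_t,Z^*)\le C$. Let $h$ be $1$-Lipschitz with $\E h(Z^*)=0$, so
that $|h|\le Cw$. The function
\[
 f(x)=\frac2{\pi(x)}\int_{-\infty}^xh\pi=-\frac2{\pi(x)}\int_x^\infty h\pi
\]
solves $f'/2-Af=h$. Fix $x$, put $r=r(x)$, and assume by symmetry that
$A(x+r)\ge1/r$. On $[x,x+r]$ we have $A\ge-C/r$. This follows from the
definition of $r$ if $r>1$, and from the Lipschitz property of $A$ if
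$r=1$. Hence $\pi(y)\le C\pi(x)e^{-2(y-x)/r}$ for $y\ge x$, and
$|f|\le Cwr$.

In the notation of the appendix, \eqref{eq:flux}, \eqref{eq:first}, and
\eqref{eq:star} give
\[
 \Bigl|\int h\bar p\,\Bigr|
 =\Bigl|\int_0^T\!\!\int fa_s(p_s-\bar p)\,dx\,ds\Bigr|
 \le C\av{wr(A^*)^2}\le C\av{wA^*},
\]
and also $|\int h(p_t-\bar p)|\le C\av{wA^*}$. Lemma~\ref{le:mom} finishes
the proof.
\end{proof}

\begin{remark}
If $\ell\ge2$, then $|A|\le2/\ell$ on $[0,\ell/2]$ or on $[-\ell/2,0]$, so
$\pi\le C/\ell$. The error in Theorem~\ref{th:avg} is therefore negligible
relative to the spread whenever $\ell\to\infty$. This is the case, for
example, if there is no abandonment and
$0<\int_0^T\mu_tK_t\,dt-\Lambda=o(\sqrt\Lambda)$.
\end{remark}

\section{Limits under the diffusion scaling}\label{sec:lim}

We now adopt the setting of \cite[Section 3]{Puh}, without the hypothesis
$\int_0^T(\mu_t\wedge\theta_t)\,dt>0$. The $n$th queue has the periodic
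parameters
\[
 \lambda_t^n=n\lambda_t+\sqrt n\,\alpha_t^n,\quad
 \mu_t^n=\mu_t+\frac{\beta_t^n}{\sqrt n},\quad
 \theta_t^n=\theta_t+\frac{\gamma_t^n}{\sqrt n},\quad
 K_t^n=n\kappa_t+\sqrt n\,\delta_t^n\in\Z_+ .
\]
The functions $\lambda,\mu,\theta,\kappa$ satisfy the measurability,
integrability, and periodicity assumptions of Section~\ref{sec:main}, and
$\int_0^T\lambda_t\,dt>0$. We assume that
$\int_0^t\alpha_s^n\,ds\to\int_0^t\alpha_s\,ds$, $\beta_t^n\to\beta_t$,
$\gamma_t^n\to\gamma_t$, and $\delta_t^n\to\delta_t$ uniformly on bounded
intervals, where $\alpha,\beta,\gamma$ are locally integrable and $\delta$
is bounded.

In this section $d_t$ is formed from $\mu_t,\theta_t,\kappa_t$, and
$q\ge0$ is any periodic solution of $\dot q_t=\lambda_t-d_t(q_t)$. Objects
attached to the $n$th queue carry the index $n$. Constants may depend on
the whole sequence, but not on $n$ or $t$. Put
$X_t^n=(Q_t^n-nq_t)/\sqrt n$ and
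\begin{align*}
 \phi_t(x)&=\ind{q_t>\kappa_t}(x-\delta_t)+\ind{q_t=\kappa_t}(x-\delta_t)^+,\\
 g_t(x)&=-\alpha_t+\beta_t(q_t\wedge\kappa_t)+\gamma_t(q_t-\kappa_t)^+
 +\mu_t\bigl(x-\phi_t(x)\bigr)+\theta_t\phi_t(x).
\end{align*}
We use the following finite-horizon result \cite[Theorem 2]{Puh}. If
$X_0^n$ converges in distribution to $X_0$, then $X^n$ converges in
distribution in the Skorohod space to the solution of
\begin{equation}\label{eq:X}
 dX_t=-g_t(X_t)\,dt+\sqrt{\lambda_t+d_t(q_t)}\,dW_t ,
\end{equation}
with $W$ independent of $X_0$. The function $G(x)=\int_0^Tg_t(x)\,dt$ is
nondecreasing, and the relevant condition is
\begin{equation}\label{eq:cond}
 G(-\infty)<0<G(\infty).
\end{equation}
For a stable queue, let $\breve X^n=(\breve Q^n-nq)/\sqrt n$. Let
\[
 \Delta_n=\int_0^T\bigl(|\alpha_t^n-\alpha_t|+|\beta_t^n-\beta_t|
 +|\gamma_t^n-\gamma_t|\bigr)\,dt+\sup_t|\delta_t^n-\delta_t| .
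\]

\begin{theorem}\label{th:lim}
\begin{enumerate}
\item If \eqref{eq:cond} holds, then the $n$th queue is stable for all
large $n$, equation \eqref{eq:X} has a periodic solution $\breve X$ that is
unique in law, and $\breve X^n$ converges in distribution to $\breve X$ in
the Skorohod space. Moreover, for all large $n$,
\begin{equation}\label{eq:rate}
 \sup_t\cW(\breve X_t^n,\breve X_t)\le C\Bigl(\frac1{\sqrt n}+\Delta_n
 +\int_0^T|\mu_s-\theta_s|\ind{q_s\ne\kappa_s}
 e^{-c\sqrt n|q_s-\kappa_s|}\,ds\Bigr).
\end{equation}
\item If \eqref{eq:cond} fails, then $\breve X_0^n$ is not tight along any
subsequence of stable queues.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g_t^n(x)=n^{-1/2}\bigl(d_t^n(nq_t+\sqrt nx)-\lambda_t^n\bigr)
+\sqrt n\,\dot q_t$. It is given by the formula for $g_t$ with
$\alpha,\beta,\gamma,\mu,\theta$ replaced by their $n$th versions and with
$\phi_t$ replaced by
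\[
 \phi_t^n(x)=\bigl(\sqrt n(q_t-\kappa_t)+x-\delta_t^n\bigr)^+
 -\sqrt n(q_t-\kappa_t)^+ .
\]
We have $|\phi_t^n(x)|\le|x-\delta_t^n|$ and
\begin{equation}\label{eq:phi}
 |\phi_t^n(x)-\phi_t(x)|\le|\delta_t^n-\delta_t|
 +\ind{q_t\ne\kappa_t}\bigl(|x-\delta_t|-\sqrt n|q_t-\kappa_t|\bigr)^+ .
\end{equation}
Thus, for large $n$, $|g_t^n(x)+\alpha_t^n|\le h_t(1+|x|)$ with a fixed
locally integrable $h$. Also $G^n(x)=\int_0^Tg_t^n(x)\,dt\to G(x)$.

Assume \eqref{eq:cond} and choose $x_0$ with $G(-x_0)<0<G(x_0)$. For large
$n$, the same inequalities hold for $G^n$, and the second one implies
stability. The periodic function $z^n=(q^n-nq)/\sqrt n$ solves
$\dot z^n=-g_t^n(z^n)$. It must visit $[-x_0,x_0]$, so it is bounded
uniformly in $n$ by Gronwall's inequality. The numbers
$c_n=\epsilon^n\sqrt n$ have a positive finite limit, and
\[
 A^n(x)=c_n\int_0^Tg_t^n(z_t^n+x/c_n)\,dt .
\]
It follows that the lengths $\ell^n$ are bounded. By Theorem~\ref{th:avg},
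so is $\E|\breve X_0^n|$.

Solutions of $\dot z=-g_t(z)$ that start far from the origin stay outside
$[-x_0,x_0]$ for a period, so the period map moves them towards the origin.
Hence there is a periodic solution $z$. The process
$(X-z)/(2\int_0^T\lambda_t\,dt)^{1/2}$ solves an equation of the form
\eqref{eq:Z} with property (P). By Lemma~\ref{le:smooth}, $\breve X$
exists, is unique in law, and has an exponential moment. By tightness and
the finite-horizon result, every subsequence of $\breve X^n$ has a further
subsequence that converges to a periodic solution of \eqref{eq:X}. This
proves the convergence.

For the rate, apply Lemma~\ref{le:comp} to the $n$th queue and
$Y=nq+\sqrt n\breve X$, with $\lambda_t^\circ=n\lambda_t$ and
$d_t^\circ=nd_t(q_t)$. At the point $y=nq_t+\sqrt nx$,
\[
 |b_t-\lambda_t^n+d_t^n|=\sqrt n\,|g_t^n(x)-g_t(x)|,\qquad
 |d_t^n-d_t^\circ|\le\sqrt n\,h_t(1+|x|).
\]
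Also $|\lambda_t^n-\lambda_t^\circ|=\sqrt n|\alpha_t^n|$. As $\ell^n$ and
$z^n$ are bounded, the last bound in Lemma~\ref{le:green} is at most
$C\omega$, where $\omega=(1+|x|)^4$. By \eqref{eq:zero} and
\eqref{eq:second}, the density $f_t$ of $Y_t$ satisfies
$\|f_t'\|_\omega\le C/\sqrt n$ and
$\int_0^T(\lambda_t^\circ+d_t^\circ)\|f_t''\|_\omega\,dt\le C$. Therefore
\[
 \sqrt n\,\cW(\breve X_t^n,\breve X_t)\le C+C\int_0^T|\alpha_s^n|\,ds
 +C\sqrt n\int_0^T\E\bigl[(1+|\breve X_s|)^4
 |g_s^n(\breve X_s)-g_s(\breve X_s)|\bigr]\,ds .
\]
Now \eqref{eq:rate} follows from \eqref{eq:phi} and the exponential moment.

If $\breve X_0^n$ is tight along a subsequence, the finite-horizon result
produces a periodic solution $X$ of \eqref{eq:X}. Suppose that
$G(\infty)\le0$. Then
$X_{kT}\ge X_0+\int_0^{kT}\sqrt{\lambda_t+d_t(q_t)}\,dW_t$, so
$\liminf_k\Pp(X_{kT}>y)\ge1/2$ for all $y$. This contradicts periodicity.
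The case $G(-\infty)\ge0$ is symmetric.
\end{proof}

\begin{remark}
The slopes of $g_t$ are $\mu_t$ or $\theta_t$. The hypothesis
$\int_0^T(\mu_t\wedge\theta_t)\,dt>0$ thus gives $G(\pm\infty)=\pm\infty$,
and Theorem~\ref{th:lim} contains \cite[Theorem 4]{Puh}. Suppose instead
that $\theta^n\equiv0$. If $\int_0^T\lambda_t\,dt<\int_0^T\mu_t\kappa_t\,dt$,
then $\int_0^T\mu_t\ind{q_t<\kappa_t}\,dt>0$, so \eqref{eq:cond} holds. If
the two integrals are equal and $\mu>0$, then $q\ge\kappa$ a.e. In that
case \eqref{eq:cond} holds if and only if $q=\kappa$ on a set of positive
measure and $\int_0^T(\alpha_t-\beta_t\kappa_t-\mu_t\delta_t)\,dt<0$. This
is a periodic form of the regime of Halfin and Whitt \cite{HW}.
\end{remark}

\begin{remark}
Suppose that $\Delta_n=O(n^{-1/2})$, that $\mu-\theta$ is bounded, and that
the set $\{t\le T:0<|q_t-\kappa_t|<u\}$ has measure $O(u)$, as it does for
finitely many transversal crossings. Then \eqref{eq:rate} is
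$O(n^{-1/2})$. This order is exact, by the lattice argument used for the
lower bound in \eqref{eq:main}.
\end{remark}

\section{Approximation of stationary distributions}\label{sec:stat}

Let $\lambda$, $\mu$, $\theta$, and the integer $K\ge1$ be constant. Then
$d(q)=\lambda$, and the stationary density of \eqref{eq:Y} is proportional
to $\exp\bigl(\int_0^y(1-d(u)/\lambda)\,du\bigr)$. After centring and
division by $\sqrt{\lambda/\mu}$, this is the approximation of \cite{BDF}.
Write $\hat Q$ and $\hat Y$ for the stationary variables. Theorem~2 of
\cite{BDF} states that $\cW(\hat Q,\hat Y)\le C_W(\theta/\mu)$ if
$\lambda\ge\mu$ and $\theta>0$, where $C_W$ is an increasing function.

\begin{theorem}\label{th:erl}
There is an absolute constant $C$ such that, for every stable queue with
$\lambda\ge\mu>0$ and $\theta\ge0$,
\[
 \cW(\hat Q,\hat Y)\le C,\qquad
 \cK(\hat Q,\hat Y)\le C\sqrt{(\mu\vee\theta)/\lambda}\,.
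\]
\end{theorem}

\begin{proof}
If $\theta\le\lambda$, apply Theorem~\ref{th:main} with
$T=1/(\mu\vee\theta)$, $M=1$, and $L=2$. If $\theta>\lambda$, the second
bound is trivial, and we reduce the first to the case $\theta=\lambda$.

Let $\theta\ge\lambda$, let $U$ be either $\hat Q$ or $\hat Y$, and let
$U^\circ$ have the law of $U$ conditioned on $U\le K$. This law does not
depend on $\theta$. Its mass function or density $f$ is log-concave, so
$K-U^\circ$ has a nondecreasing hazard rate, whence
$f(K)\,\E(K-U^\circ)\le1$. Also $f(K)\le e$, because in the continuous case
$(\log f)'\le1$ on $[K-1,K]$. For $x\ge0$, the mass function or density of
$U$ at $K+x$ is at most $f(K)/x!$ or $f(K)e^{x-x^2/2}$, respectively. Hence
$\Pp(U>K)+\E(U-K)^+\le Cf(K)$, and
\[
 \cW(U,U^\circ)\le\E(U-K)^++\Pp(U>K)\,\E(K-U^\circ)\le C .
\]
So the laws of $\hat Q$ and $\hat Y$ are within distance $C$ of those for
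$\theta=\lambda$.
\end{proof}

\appendix
\section{Appendix}

Here \eqref{eq:Z} is any equation with property (P), and $A,B,\ell,r,w$ are
defined from it as in Section~\ref{sec:main}. Let
$v_{s,t}=\int_s^t\sigma_u^2\,du$ and $\xi_t=\int_0^t\sigma_u\,dW_u$. Let
$S_{s,t}$ be the transition operator of \eqref{eq:Z}, acting on signed
measures. At the kink of $a_t$, we take $a_t'$ to be the larger slope.

A \emph{weight} of order $m$ is a continuous function $\omega\ge0$ such
that $\omega(x)\le C(1+|x-y|)^m\omega(y)$ for all $x,y$. Constants in
estimates that involve a weight may depend on these $C$ and $m$. The
functions $B$, $r$, and $w$ are weights, and so are products of weights and
\[
 a_t^*(x)=\int\frac{|a_t(y)|}{(1+|x-y|)^5}\,dy,\qquad
 A^*(x)=\int_0^Ta_t^*(x)\,dt=\int\frac{|A(y)|}{(1+|x-y|)^5}\,dy .
\]
We have
\begin{equation}\label{eq:star}
 \sup_{|y-x|\le3}\bigl(|a_t(y)|+a_t'(y)\bigr)\le Ca_t^*(x),\qquad rA^*\le CB .
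\end{equation}
The first bound holds because $a_t$ is monotone and has slope $a_t'(y)$
throughout $[y-1,y]$ or $[y,y+1]$. The second holds because
$r(x)|A(y)|\le CB(x)(1+|x-y|)^2$ by \eqref{eq:r}.

Let $\Xi$ be the oscillation of $\xi$ on an interval of length at most
$2T$. Its moments are bounded by absolute constants. Gronwall's inequality,
applied forwards or backwards, shows that for any $s$ and $t$ in that
interval
\begin{equation}\label{eq:disp}
 |Z_t-Z_s|\le C\bigl(|A(Z_s)|+\Xi\bigr).
\end{equation}

\begin{lemma}\label{le:smooth}
Let $0\le t-s\le2T$, and let $\omega$ be a weight of order $m$. Then
\begin{align}
 \|S_{s,t}f\|_\omega&\le C\|f\|_{\omega B^m},\label{eq:s1}\\
 \|(S_{s,t}f)'\|_\omega&\le Cv_{s,t}^{-1/2}\|f\|_{\omega B^m},\label{eq:s2}\\
 \|(S_{s,t}f)'\|_\omega&\le C\bigl(\|f\|_{\omega B^m}+\|f'\|_{\omega B^m}\bigr).
 \label{eq:s3}
\end{align}
For integrable $f$ of bounded variation,
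\begin{equation}\label{eq:comm}
 (S_{s,t}f)'=S_{s,t}f'+\int_s^tS_{u,t}\bigl(a_u'\,S_{s,u}f\bigr)'\,du .
\end{equation}
Equation \eqref{eq:Z} has a periodic solution $\breve Z$, which is unique
in law, and $\sup_t\E e^{\eta|\breve Z_t|}<\infty$ for some $\eta>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:disp}, $\omega(Z_t)\le C(1+\Xi)^m(\omega B^m)(Z_s)$. This gives
\eqref{eq:s1}.

Let $\Psi$ be an increasing bi-Lipschitz map of $\R$ such that $1/\Psi'$ has
a version whose supremum and total variation are at most $H$. The image of
$f(x)\,dx$ under $\Psi$ has the density $\tilde f=(f/\Psi')\circ\Psi^{-1}$,
and the product rule gives
\begin{equation}\label{eq:push}
 \|\tilde f'\|_\omega\le H\bigl(\|f'\|_{\omega\circ\Psi}
 +\operatorname*{ess\,sup}\,(\omega\circ\Psi)|f|\bigr).
\end{equation}
Put $J_{u,t}=\exp(-\int_u^ta_{u'}'(Z_{u'})\,du')\in[e^{-2M},1]$. Each
$a_{u'}'$ is monotone. Hence, if the path of $Z$ depends monotonically on a
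parameter, then $J_{u,t}$ has total variation at most $2M$ in that
parameter.

For fixed noise, the map $\Psi:Z_s\mapsto Z_t$ has derivative $J_{s,t}$
a.e., so \eqref{eq:push} holds with $H=C$. Since
$\operatorname{ess\,sup}\omega B^m|f|\le
C(\|f\|_{\omega B^m}+\|f'\|_{\omega B^m})$, taking expectations gives
\eqref{eq:s3}.

For \eqref{eq:s2}, it is enough to consider a fixed starting point. Write
$\xi_u-\xi_s=\xi_u^\circ+v_{s,u}v_{s,t}^{-1/2}\zeta$, where $\zeta$ is
standard normal and independent of the bridge $\xi^\circ$. Given
$\xi^\circ$, the path is nondecreasing in $\zeta$, and
$\Psi:\zeta\mapsto Z_t$ has the derivative
$v_{s,t}^{-1/2}\int_s^t\sigma_u^2J_{u,t}\,du$ a.e. So \eqref{eq:push} holds
with $H=Cv_{s,t}^{-1/2}$. Apply it to the normal density, use
$\Xi\le\operatorname{osc}\xi^\circ+2|\zeta|$, and average over $\xi^\circ$.
This argument also shows that the transition law over a period is
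equivalent to Lebesgue measure.

To prove \eqref{eq:comm}, let $h$ be smooth with compact support, and let
$h_u(x)=\E(h(Z_t)\mid Z_u=x)$. Then
$h_u'(x)=\E(h'(Z_t)J_{u,t}\mid Z_u=x)$ a.e. Multiply the identity
$1=J_{s,t}+\int_s^ta_u'(Z_u)J_{u,t}\,du$ by $h'(Z_t)$ and take expectations
with the initial density $f$. This gives
\[
 \int h'S_{s,t}f=\int h_s'f+\int_s^t\!\!\int h_u'\,a_u'\,S_{s,u}f\,dx\,du ,
\]
and \eqref{eq:comm} follows on integrating by parts.

Finally, choose $y$ with $A(-y)<0<A(y)$. If $Z_0=0$, then, on considering
the last time at which $Z\le y$,
\[
 Z_t\le y+\sup_{0\le u\le t}\Bigl(\xi_t-\xi_u-\int_u^ta_{u'}(y)\,du'\Bigr).
\]
The supremum has an exponential tail uniformly in $t$, and $-Z_t$ is
bounded in the same way. The Feller chain $(Z_{kT})$ therefore has an
invariant law with an exponential moment. It is unique because the
transition laws are equivalent, and \eqref{eq:disp} extends the moment
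bound to all $t$.
\end{proof}

Let $p_t$ be the density of $\breve Z_t$, and let
$\bar p=\int_0^T\sigma_t^2p_t\,dt$, which is a probability density. We write
\[
 \av\omega=\int\omega B^m\bar p ,
\]
where $m$ stands for an exponent that depends only on the orders of the
weights involved and may increase from line to line. These integrals are
finite by Lemma~\ref{le:smooth}.

\begin{lemma}\label{le:mom}
We have
\begin{equation}\label{eq:flux}
 \bar p'=-2\int_0^Ta_tp_t\,dt ,
\end{equation}
and $\av1+\av{wA^*}\le C$ for every $m$, with $C$ depending only on $M$ and
$m$.
\end{lemma}

\begin{proof}
It\^o's formula over a period shows that the two sides of \eqref{eq:flux}
differ by a constant. The constant is zero because $\bar p$ and the right
side are integrable. Thus $\bar p$ is continuous and unimodal with mode
$0$, and for $z\ge0$ and any $s$,
\begin{equation}\label{eq:tan}
 \bar p(z)=2\,\E\int_s^{s+T}a_u(\breve Z_u)\ind{\breve Z_u>z}\,du .
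\end{equation}

\emph{Step 1: $w\bar p\le C$.} By unimodality, $|x|\bar p(x)\le1$, so we
need $\bar p(0)\le C/\ell$. By \eqref{eq:s2}, $\bar p(0)\le C$, and we may
assume that $\ell$ is large. By symmetry, assume that $A(\ell/2)<2/\ell$.
For $1\le z\le\ell/2$, \eqref{eq:tan} gives
\[
 \bar p(0)-\bar p(z)\le\frac4\ell\,
 \Pp\bigl(\breve Z_u\in(0,z]\text{ for some }u\in[0,T]\bigr).
\]
Let $s\in[-T,0]$, and let $\Xi$ be the oscillation of $\xi$ on $[s,T]$. By
\eqref{eq:disp}, on the last event $\breve Z_s$ is within $C(1+\Xi)$ of
$[0,z]$. The variable $\Xi$ is independent of $\breve Z_s$ and is
stochastically dominated by the oscillation of $W$ on $[0,2]$. Averaging
over $s$ with respect to $\sigma_s^2\,ds$ bounds the probability by
$Cz\bar p(0)$. Hence $\bar p(c\ell)\ge\bar p(0)/2$ for a small $c$, and
$\bar p(0)\le C/\ell$.

\emph{Step 2: a lower bound.} Let $\chi=1\wedge A^+$. Suppose that
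$\breve Z_s=x\ge z+5$, where $z\ge0$. With probability at least $1/2$, we
have $\xi_u-\xi_s>-4$ on $[s,s+T]$. On this event $\breve Z_u>x-5$ until
the integral of $a_u(\breve Z_u)^+$ reaches $1$. So the integral in
\eqref{eq:tan} is at least $\chi(x-5)$. Averaging over $s$, we get
\begin{equation}\label{eq:low}
 \bar p(z)\ge\int_{z+5}^\infty\chi(x-5)\,\bar p(x)\,dx,\qquad z\ge0 .
\end{equation}

\emph{Step 3: the region $|A|\le1$.} Add $\ell$ times \eqref{eq:low} at
$z=0$ to the integral of \eqref{eq:low} over $z\ge0$. By Step~1, this
yields $\int w(x)\chi(x-5)\bar p(x)\,dx\le C$. Since $\chi$ is monotone
with values in $[0,1]$, we have
$\int|\chi(x+h)-\chi(x-5)|\,dx\le|h|+5$. By Step~1 and symmetry,
\[
 \int w(x)\bigl(1\wedge|A(x+h)|\bigr)\bar p(x)\,dx\le C(1+|h|).
\]
If $|A(x)|\le1$, then $B(x)\le2$ and
$|A(x+h)|\le C(1+|h|)(1\wedge|A(x+h)|)$. Integrating against
$(1+|h|)^{-5}\,dh$ shows that this region contributes at most $C$ to
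$\av{wA^*}$.

\emph{Step 4: the region $|A|>1$.} By symmetry, it suffices to consider
$\{A>1\}=(y,\infty)$, if this set is nonempty. Let
$\bar F(z)=\int_z^\infty\bar p$. By \eqref{eq:low},
$\bar p(z)\ge\bar F(z+5)$ for $z\ge y$. Integration over $[z,z+1]$ gives
$\bar F(z)\ge2\bar F(z+6)$. Also
$\bar F(y)\le5\bar p(y)+\bar F(y+5)\le6\bar p(y)\le C/w(y)$. Hence
$\bar F(z)\le Ce^{-c(z-y)}/w(y)$ for $z\ge y$. For $x\ge y$, we have
$(wB^mA^*)(x)\le Cw(y)(1+x-y)^{m+2}$, so this region also contributes at
most $C$. Finally, $B^m\le2^m+CB^mA^*$, so $\av1\le C$.
\end{proof}

\begin{lemma}\label{le:reg}
For every weight $\omega$ and every $t$,
\begin{align}
 \|p_t\|_\omega+\|p_t'\|_\omega&\le C\av\omega,\label{eq:zero}\\
 \|p_t''\|_\omega&\le C\av\omega
 \Bigl(1+\int_{t-T}^t\rho_sv_{s,t}^{-1/2}\,ds\Bigr),\label{eq:second}\\
 \|p_t'\|_\omega+\|p_t-\bar p\|_\omega&\le C\av{\omega A^*}.\label{eq:first}
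\end{align}
For $\Omega=wrB^k$, with $k\ge0$ fixed,
\begin{equation}\label{eq:key}
 \int_0^T\bigl(\sigma_t^2\|p_t''\|_\Omega+\|p_t'\|_{\Omega a_t^*}
 +\|a_t'p_t\|_\Omega\bigr)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
For a family of functions $g=(g_s)$, put
\[
 N_\omega(g)=\int_0^{2T}\bigl(\|a_s'g_s\|_\omega+\|(a_sg_s)'\|_\omega
 +\|(a_s'g_s)'\|_\omega\bigr)\,ds .
\]
Suppose that $\omega$ is locally Lipschitz and that $g_s$ and $g_s'$ have
finite norms for all weights. Then
\begin{equation}\label{eq:N}
 N_\omega(g)\le C\int_0^{2T}\bigl(\|g_s'\|_{\omega a_s^*}
 +\|g_s\|_{|\omega'|a_s^*}\bigr)\,ds .
\end{equation}
Indeed, $\|a_s'g_s\|_\omega=-\int a_s\,d(\omega|g_s|)$, which with
\eqref{eq:star} takes care of the first two terms. In the third term, the
jump of $a_s'$ is at most the larger slope, which is the value of $a_s'$ on
a half-line. The limit of $\omega|g_s|$ at the end of that half-line is at
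most the variation of $\omega g_s$ over it. So the third term is at most
$2\int a_s'(\omega|g_s'|+|\omega'||g_s|)$, and \eqref{eq:star} applies
again. Convolution with $e^{-|x|}$ turns any weight into a comparable one
with $|\omega'|\le C\omega$. Thus \eqref{eq:N} holds for all weights with
$|\omega'|$ replaced by $\omega$. In the same way,
$\|(a_s'g_s)'\|_\omega\le C\rho_s(\|g_s\|_\omega+\|g_s'\|_\omega)$.

\emph{Step 1: crude bounds.} For $s\in[t-2T,t-T]$ we have
$p_t=S_{s,t}p_s$ and $v_{s,t}\ge1$. Apply \eqref{eq:s1} and \eqref{eq:s2}
and average with respect to $\sigma_s^2\,ds$ to get \eqref{eq:zero}. Then
\eqref{eq:second} follows by differentiating \eqref{eq:comm} on $[t-T,t]$
and using \eqref{eq:s2}.

Let $H_v$ denote convolution with the centred normal law of variance $v$.
Put $\psi=H_1p_0$, $h=p_0-\psi$, and $\psi_t=S_{0,t}\psi$ for
$t\in[0,2T]$. By \eqref{eq:s1} and \eqref{eq:s3}, the bound
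\eqref{eq:zero} holds for $\psi_t$ as well. Hence, by \eqref{eq:N},
\begin{equation}\label{eq:N1}
 N_\omega(p)+N_\omega(\psi_\cdot)\le C\av{\omega A^*}.
\end{equation}

\emph{Step 2: the use of periodicity.} It\^o's formula gives
\begin{equation}\label{eq:duh}
 p_t=H_{v_{s,t}}p_s+\int_s^tH_{v_{u,t}}(a_up_u)'\,du .
\end{equation}
Since $p_T=p_0$, this says that $(1-H_1)p_0=h=f'$, where
$f=\int_0^TH_{v_{u,T}}(a_up_u)\,du$. Taking Fourier transforms, we find
\[
 \psi'=\Gamma*f,\qquad\psi''=\Gamma*h,\qquad\text{where}\quad
 \hat\Gamma(\nu)=-\frac{\nu^2}{e^{\nu^2/2}-1}.
\]
The kernel $\Gamma$ is a Schwartz function. Convolution with it is
therefore bounded in every weighted norm, as is $H_v$ for $v\le1$.
Consequently,
\begin{equation}\label{eq:psi}
 \|\psi'\|_\omega\le C\av{\omega A^*},\qquad
 \|\psi''\|_\omega+\|h\|_\omega\le CN_\omega(p)\le C\av{\omega A^*}.
\end{equation}
By \eqref{eq:comm}, \eqref{eq:s1}, and \eqref{eq:N1}, we get
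$\|\psi_t'\|_\omega\le C\av{\omega A^*}$. For $t\in[T,2T]$, write
$p_t=\psi_t+S_{0,t}h$ and apply \eqref{eq:s2} to the second term. This
proves the bound on $p_t'$ in \eqref{eq:first}. The bound on $p_t-\bar p$
follows from \eqref{eq:duh}, \eqref{eq:N1}, and the inequality
$\|H_vp_s-p_s\|_\omega\le C\|p_s'\|_\omega$ for $v\le1$.

\emph{Step 3: the weight $\Omega$.} All bounds in this step hold for every
$k$, so the factors $B^m$ in Lemma~\ref{le:smooth} are harmless. Since
$r\le w$ and $rA'\le CrA^*\le CB$, we have $|\Omega'|\le CwB^k$. By
\eqref{eq:star} and Lemma~\ref{le:mom},
$\av{\Omega(A^*)^2}\le C\av{wA^*}\le C$. In \eqref{eq:N}, use Step~2 with
the weight $\Omega a_s^*$ for the derivative, and Step~1 with the weight
$wB^ka_s^*$ for the function. This gives
\[
 \int_0^T\|p_s'\|_{\Omega a_s^*}\,ds+N_\Omega(p)+N_\Omega(\psi_\cdot)
 \le C\av{\Omega(A^*)^2}+C\av{wA^*}\le C .
\]
Thus the last two terms in \eqref{eq:key} are bounded, and
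$\|\psi''\|_\Omega+\|h\|_\Omega\le C$ by \eqref{eq:psi}.

Next, let $g_t=S_{0,t}\psi'$. By \eqref{eq:s1}, \eqref{eq:s3}, and
\eqref{eq:psi}, $\|g_t\|_\omega+\|g_t'\|_\omega\le C\av{\omega A^*}$ for
every weight $\omega$. Hence $N_\Omega(g)\le C\av{\Omega(A^*)^2}\le C$, and
\eqref{eq:comm} gives $\|g_t'\|_\Omega\le C$ on $[0,2T]$. Applying
\eqref{eq:comm} to $\psi$ in the identity $p_T=\psi_T+S_{0,T}h$, we get
\[
 p_T'=g_T+h_1,\qquad
 h_1=\int_0^TS_{s,T}(a_s'\psi_s)'\,ds+(S_{0,T}h)',\qquad
 \|h_1\|_\Omega\le C .
\]
For $t\in[T,2T]$, one more application of \eqref{eq:comm} yields
\[
 p_t'=g_t+S_{T,t}h_1+\int_T^tS_{s,t}(a_s'p_s)'\,ds .
\]
Differentiating and using \eqref{eq:s2}, we obtain
\[
 \|p_t''\|_\Omega\le C+Cv_{T,t}^{-1/2}
 +C\int_T^tv_{s,t}^{-1/2}\|(a_s'p_s)'\|_{\Omega B^m}\,ds .
\]
Integrate against $\sigma_t^2\,dt$ over $[T,2T]$. Since
$\int_s^{2T}\sigma_t^2v_{s,t}^{-1/2}\,dt\le2$ for $s\ge T$ and
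$N_{\Omega B^m}(p)\le C$, this bounds the first term in \eqref{eq:key}.
\end{proof}

\end{document}
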